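# Monotonicity in District-Based Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prominent remedy for gerrymandering lets the statewide vote determine each party's seat total and uses local votes to decide where those seats are held. We show that with three or more parties this remedy conflicts with a basic property of elections. If totals follow Hamilton's method, D'Hondt, or Sainte-Laguë, then under every rule for filling single-member districts, a winning candidate can lose her seat solely because voters in her own district switch to her. Other formulas for the totals avoid this only at a price. With $K$ parties and $N$ districts, every monotone, gerrymandering-proof rule with party-neutral totals misses proportionality by order $\min\{K,N\}$ seats, and this is tight up to a logarithmic factor. If totals may depend slightly on the map, a least-squares rule is monotone and keeps every party within two seats of proportionality.

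## 1. Introduction

A mapmaker gains no seats from redistricting if party totals depend only on the statewide vote. Several reform proposals therefore apportion seats to parties first and place them in districts second. They include Balinski's (2008) fair majority voting, Antweiler's (2019) assignment method, and the proportional rule of Aybas, Celebi, and Dutt (2026).

With two parties, such a system can guarantee that votes never hurt the candidate who receives them. With three, a difficulty appears. Consider two districts of 100 voters.

| | Party $A$ | Party $B$ | Party $C$ |
|---|---|---|---|
| District 1 | 60 | 40 | 0 |
| District 2 | 4 | 33 | 63 |
| Statewide | 64 | 73 | 63 |

The usual formulas give one seat each to $A$ and $B$. The natural placement elects $A$ in district 1 and $B$ in district 2. Now let two voters in district 2 switch from $A$ to $B$. Party $C$ overtakes $A$ and takes district 2, while $B$'s seat moves to district 1. The candidate who won with 33 votes loses with 35.

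One might hope to repair this with a better placement rule. Our main result is that none exists (Theorem 2). It holds for any number of districts from two upward and any number of parties from three upward. We impose no symmetry, continuity, or optimality condition on the placement. With districts of up to $m$ seats, the same conclusion holds once there are $m+2$ parties.

The result rests on a representation theorem (Theorem 1). On any small finite set of nearby statewide results, the totals of a monotone, gerrymandering-proof rule are a weighted sum of monotone at-large elections. Access to local votes therefore provides no extra freedom near a tie.

We next let the designer choose any party-neutral formula for the totals (Theorem 3). If parties outnumber districts, a party with about $1/K$ of the vote must sometimes win every seat, as under first-past-the-post. Otherwise, some party must sometimes miss its proportional share by more than $(K-2)/3$ seats.

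Finally, we give a remedy (Theorem 4). Minimizing the sum of squared local and statewide deviations is monotone for any number of parties. With single-member districts it keeps each party within two seats of proportionality. The equal weighting of the two terms is the only positive weighting that protects both candidates and parties from being harmed by their own votes.

## 2. The Model

There are $K$ parties and $N\ge2$ districts. District $d$ has $m_d\ge1$ seats and a population proportional to $m_d$. Write $H=\sum_d m_d$ and $m=\max_d m_d$. Districts are *single-member* if $m=1$.

Votes are measured in seat units. A *profile* $p$ gives each district a vector $p_d\in\mathbb R_+^K$ whose entries sum to $m_d$. The statewide vote is $\rho(p)=\sum_d p_d$, so $\rho_j$ is party $j$'s proportional share of seats. A profile is *positive* if all its entries are. Distances are in the maximum norm, and $e_j$ is the $j$th unit vector.

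A *rule* $R$ gives each district a seat vector $R_d(p)\in\mathbb Z_+^K$ whose entries sum to $m_d$. This vector may depend on the whole profile. Party totals are $S(p)=\sum_dR_d(p)$.

**Monotonicity.** For vectors with the same sum, write $y'\succeq_j y$ if $y'_l\le y_l$ for every $l\ne j$. In words, $y'$ arises from $y$ by moving votes to $j$. A rule is *monotone* if

$$
p'_d\succeq_j p_d\ \text{ and }\ p'_{d'}=p_{d'}\text{ for all }d'\ne d
\quad\Longrightarrow\quad R_{dj}(p')\ge R_{dj}(p).
$$

This restricts only the outcome of the party that gains votes, in the district where it gains them. It is much weaker than the strong monotonicity of Aybas, Celebi, and Dutt, which also protects that party's seats in all other districts.

**Gerrymandering-proofness.** A rule is *gerrymandering-proof* if $S(p)=f(\rho(p))$ for some function $f$, called its *apportionment method*.

*Hamilton's method* gives each party $\lfloor\rho_j\rfloor$ seats and awards the rest to the largest remainders. A *divisor method* fixes $0<c_1<c_2<\cdots$ and awards seats to the $H$ largest quotients $\rho_j/c_i$. D'Hondt uses $c_i=i$ and Sainte-Laguë uses $c_i=2i-1$. Ties may be broken in any way that depends only on $\rho$.

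With two parties and single-member districts, the two properties are compatible. Give party 1 its Hamilton total in the districts where its share is highest, breaking ties by district index. A gain for a party in one district weakly raises both its total and that district's place in its ordering.

## 3. Monotone Gerrymandering-Proof Rules

### 3.1 Reduction to At-Large Elections

Let $X$ be a set of statewide vote vectors. A *monotone at-large rule* on $X$ is a map $g$ from $X$ to seat vectors such that $\rho'\succeq_j\rho$ implies $g_j(\rho')\ge g_j(\rho)$.

Given a rule and a profile $p^\circ$, let $O_d$ be the set of outcomes that district $d$ receives at profiles arbitrarily close to $p^\circ$.

**Theorem 1.** *Let $R$ be monotone and gerrymandering-proof with method $f$. Fix a positive profile $p^\circ$ and a positive integer $L$. There is $\varepsilon>0$ with the following property. For every set $X$ of at most $L$ statewide vote vectors within $\varepsilon$ of $\rho(p^\circ)$, there are random monotone at-large rules $G_d:X\to O_d$ such that*

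$$
f(\rho)=\sum_{d=1}^N\mathbb E\,G_d(\rho)\qquad\text{for all }\rho\in X .
$$

Monotonicity constrains a district only when its own votes change. The proof adds noise to the map, so that the rule can almost never tell where a small change in the statewide vote occurred. Each district must then respond as though the change were its own.

Call a pair $(d,g)$ a *component* if $G_d=g$ has positive probability, and call that probability its *weight*. A weighted sum of nonnegative changes vanishes only if each change does, which gives the following.

**Corollary 1.** *If $\rho,\rho'\in X$ and $\rho'\succeq_j\rho$, then $f_j(\rho')\ge f_j(\rho)$. If equality holds, then $g_j(\rho')=g_j(\rho)$ for every component.*

### 3.2 The Impossibility Theorem

For $t\ge1$, say that $f$ has a *tie for $t$ seats* at $\rho^\circ$ if there are a set $J$ of $t+1$ parties and an integer vector $s$ such that:

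- near $\rho^\circ$, the method takes only the values $s-e_j$ with $j\in J$;
- each of these values occurs arbitrarily close to $\rho^\circ$.

Thus $t+1$ parties compete for the last $t$ seats, and any one of them may miss out.

**Proposition 1.** *Let $R$ be monotone and gerrymandering-proof. Let $p^\circ$ be a positive profile whose statewide vote is a tie for $t$ seats. Then some district has at least $t$ seats and awards each tied party a seat at some profiles arbitrarily close to $p^\circ$.*

A single district must therefore be able to absorb the whole tie. The standard methods all have ties too large for this.

**Theorem 2.** *Suppose $K\ge m+2$. No monotone rule has party totals given by Hamilton's method or by a divisor method. In particular, with single-member districts no such rule exists for three or more parties.*

**Large districts.** Larger districts offer limited relief even with three parties. Take two districts of $m$ seats, with votes

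$$
(m-\tfrac13-\kappa,\ \tfrac13,\ \kappa)\qquad\text{and}\qquad(\kappa,\ \tfrac13,\ m-\tfrac13-\kappa).
$$

Hamilton's method has a tie for two seats here. By Proposition 1, a monotone rule with these totals must sometimes seat a party whose local support is about $\kappa$, however small $\kappa>0$ is. Yet each of the three possible totals could be met without doing so.

## 4. The Cost of Gerrymandering-Proofness

Theorem 2 leaves open whether an unconventional method could do better. Call $f$ *neutral* if relabeling the parties relabels their totals whenever no two parties have the same statewide vote. We require no neutrality of the placement.

**Theorem 3.** *Suppose districts are single-member and $K\ge3$. Let $R$ be monotone and gerrymandering-proof, with a neutral method.*

1. *If $N<K$, then one party wins all $N$ seats at some profiles where every party's statewide vote share is arbitrarily close to $1/K$.*
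2. *If $N\ge K$, then $|S_j-\rho_j|>(K-2)/3$ for some profile and some party $j$.*

With five or more parties, some party's total is therefore sometimes more than a full seat from its share. The growth in $K$ is nearly exact.

**Proposition 2.** *With single-member districts, there is a monotone, gerrymandering-proof rule with a neutral method for which $|S_j-\rho_j|\le K(2+\ln K)$ at every profile.*

**The role of neutrality.** Theorem 3 needs this assumption. Fix an order of the parties and lay intervals of lengths $\rho_1,\dots,\rho_K$ end to end. Give district $d$ to the party whose half-open interval contains $d-\frac12$. Moving votes to a party only enlarges its interval, so this rule is monotone, and its totals are within one seat of proportionality. However, it ignores local votes, and its totals depend on the order of the parties.

## 5. A Monotone Rule

We now allow totals to depend on the map. For an allocation $x$ with party totals $S$, define

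$$
Q(x,p)=\frac12\sum_{d,j}(x_{dj}-p_{dj})^2+\frac12\sum_j(S_j-\rho_j)^2 .
$$

The *least-squares rule* selects the lexicographically smallest allocation minimizing $Q$. Apart from ties, it treats parties symmetrically and treats equal-sized districts symmetrically.

With single-member districts, the first term differs from the mass of voters whose candidate lost only by a quantity independent of $x$. The rule thus balances the district loss of Aybas, Celebi, and Dutt against a quadratic statewide loss.

**Theorem 4.** *For any number of parties and any district sizes, the least-squares rule has these properties.*

1. *It is monotone.*
2. *Moving votes to a party never lowers its statewide seat total.*
3. *Every party satisfies $|S_j-\rho_j|<m+1$.*

With single-member districts, redistricting can therefore change a party's total by at most three seats, whatever $N$ and $K$ are. By Theorem 3, removing that last dependence on the map while keeping monotonicity and neutrality costs order $\min\{K,N\}$ seats of proportionality.

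**The choice of weight.** Monotonicity also determines how the two losses should be weighted.

**Proposition 3.** *Multiply the statewide term of $Q$ by $\phi>0$. With three parties and two single-member districts, property 1 of Theorem 4 fails if $\phi>1$, and property 2 fails if $\phi<1$.*

## 6. Discussion and Related Literature

Fixing party totals before filling districts is compatible with monotonicity for two parties. Under the standard formulas, it is not for three. Our results concern deterministic rules and worst cases. They do not say how often reversals occur in practice, and the logarithmic gap between Theorem 3 and Proposition 2 remains open.

**Local and statewide representation.** Aybas, Celebi, and Dutt (2026) is our starting point and the source of the gerrymandering-proofness axiom. They show that it conflicts with strong monotonicity within a one-parameter family of two-party rules. We consider all rules and require monotonicity only in a candidate's own district.

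**Biproportional methods.** Balinski and Demange (1989) axiomatize allocation under given party and district totals. Their monotonicity axiom holds those totals fixed. Theorem 2 concerns an election, in which the same ballots also determine the party totals. Holdum and Klausen prove a different impossibility, for systems with a separate tier of compensatory seats.

**Apportionment paradoxes.** Balinski and Young (1982) show that population monotonicity conflicts with staying within quota. See Gölz, Peters, and Procaccia (2022) and Varshney (2026) for refinements. Divisor methods avoid that paradox, but they do not avoid the one studied here. Chambers (2008) and Mori (2026) study gerrymandering-proofness for two-stage aggregation of preferences.

**Sources of the techniques.** The obstruction in a three-way tie resembles the switching-cost obstruction in memoryless task assignment (Su and Wein 2020; Berger et al. 2020). There the assignment depends only on the totals. Here it may depend on every local vote, and Theorem 1 removes that freedom by averaging over a nearly translation-invariant distribution. Proposition 2 uses the classical harmonic bound for the greedy cup game (Dietz and Sleator 1987). Theorem 4 uses cycle exchanges for convex network flows, as in Granot and Veinott (1985).

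## Appendix: Proofs

**Proof of Theorem 1.** Write $\rho^\circ=\rho(p^\circ)$. Each district has finitely many possible outcomes. We can therefore choose $\eta>0$, smaller than every entry of $p^\circ$, such that $R_d(p)\in O_d$ for every $d$ whenever $p$ is within $\eta$ of $p^\circ$.

*Step 1: an approximate representation.* Fix a positive integer $T$ and set $\varepsilon=\eta/(NLT)$. Let $X=\{\rho^1,\dots,\rho^\ell\}$ be as in the statement, and put $\delta^i=\rho^i-\rho^\circ$. The entries of each $\delta^i$ sum to zero.

For $2\le d\le N$ and $i\le\ell$, draw $n_{di}$ independently and uniformly from $\{1,\dots,T\}$. Define

$$
q_d=p_d^\circ+\sum_i n_{di}\delta^i\quad(d\ge2),
\qquad
q_1=p_1^\circ-\sum_{d\ge2}\sum_i n_{di}\delta^i .
$$

Let $q^{d,i}$ be $q$ with $\delta^i$ added to district $d$. It lies within $\eta$ of $p^\circ$, so it is a valid profile. Its statewide vote is $\rho^i$.

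Set $G_d(\rho^i)=R_d(q^{d,i})$. Fix $d$ and the draws. The profiles $q^{d,i}$ then differ only in district $d$, and $\rho^{i'}\succeq_j\rho^i$ implies $q_d^{d,i'}\succeq_j q_d^{d,i}$. Hence $G_d$ is a monotone at-large rule with values in $O_d$.

For $d\ge2$, replacing $n_{di}$ by $n_{di}+1$ turns $q^{1,i}$ into $q^{d,i}$. The distributions of these two profiles are therefore within $1/T$ in total variation, and

$$
\bigl|\mathbb E R_{dj}(q^{d,i})-\mathbb E R_{dj}(q^{1,i})\bigr|\le m_d/T .
$$

Gerrymandering-proofness gives $\sum_dR_d(q^{1,i})=f(\rho^i)$ for every draw. Summing over districts,

$$
\Bigl\|f(\rho^i)-\sum_d\mathbb E\,G_d(\rho^i)\Bigr\|\le H/T\qquad\text{for all }i. \tag{1}
$$

*Step 2: removing the error.* Define the *pattern* of $X$ to consist of $\ell$, the relations $\succeq_j$ induced on $\{1,\dots,\ell\}$, and the integer array $(f(\rho^i))_{i\le\ell}$. There are finitely many patterns with $\ell\le L$.

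Consider all arrays $(\sum_d\mathbb E G_d(\rho^i))_{i\le\ell}$ obtainable from random monotone at-large rules with values in $O_d$. They form a nonempty compact polytope determined by the pattern. Some patterns may have their integer array outside their polytope. Let $\gamma>0$ be the least distance between array and polytope among these patterns, or let $\gamma=1$ if there are none.

The number $\gamma$ does not depend on $T$ or $X$. Choose $T>H/\gamma$ in Step 1. Then (1) forces the array of $X$ to lie in its polytope. ∎

**Proof of Proposition 1.** Let $J$ and $s$ describe the tie at $\rho^\circ=\rho(p^\circ)$. For small $\sigma>0$ and each party $l$, put

$$
b^l=\rho^\circ+\sigma(Ke_l-\mathbf 1).
$$

For each $j\in J$, choose $a^j$ within $\sigma$ of $\rho^\circ$ with $f(a^j)=s-e_j$. Then $b^l\succeq_l a^j$ for all $l$ and $j$. Take $\sigma$ small enough that all these vectors lie in the neighborhood defining the tie, and that Theorem 1 applies to them with $L=2K$.

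If $l\ne j$, then

$$
s_l=f_l(a^j)\le f_l(b^l)\le s_l .
$$

By Corollary 1, every component $(d,g)$ has $g_l(a^j)=g_l(b^l)$ for $l\ne j$. Put $h_l=g_l(b^l)$ and $\Delta=\sum_lh_l-m_d$. Since the entries of $g(a^j)$ sum to $m_d$,

$$
g(a^j)=h-\Delta e_j\qquad\text{for every }j\in J .
$$

The weighted sum of the integers $\Delta$ over components is $f_j(b^j)-f_j(a^j)=1$. So some component has $\Delta\ge1$.

For that component, $g_j(a^j)\ge0$ gives $h_j\ge1$ for every $j\in J$. The outcome $g(a^j)\in O_d$ therefore seats all $t$ parties in $J\setminus\{j\}$. This holds for each $j\in J$, which proves both claims. ∎

**Proof of Theorem 2.** Put $t=m+1$. Then $H\ge t$ because $N\ge2$, and $K\ge t+1$. We exhibit a tie for $t$ seats at a positive vector $\rho^\circ$. Applying Proposition 1 to $p^\circ_d=(m_d/H)\rho^\circ$ then gives a district with $m+1$ seats, a contradiction.

Let $J=\{1,\dots,t+1\}$. Set $s_1=H-t+1$, set $s_j=1$ for the other members of $J$, and set $s_j=0$ outside $J$.

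*Hamilton's method.* Give each party outside $J$ a small vote $\kappa>0$. For $j\in J$, set

$$
\rho_j^\circ=s_j-1+\frac{t-(K-t-1)\kappa}{t+1}.
$$

After integer parts are awarded, $t$ seats remain. The parties in $J$ have equal remainders in $(\kappa,1)$. Near $\rho^\circ$, the one with the smallest remainder misses out, and this can be any of them.

*Divisor methods.* Take $\rho^\circ$ proportional to the vector with entries $c_{s_j}$ on $J$ and $c_1/2$ elsewhere. The $t+1$ quotients $\rho^\circ_j/c_{s_j}$, for $j\in J$, are equal. Exactly $H-t$ quotients are larger, and all others are smaller. Near $\rho^\circ$, the smallest of the $t+1$ misses out, and this can be any of them. ∎

*Remark on finite electorates.* For Theorem 2, one may replace $O_d$ throughout by the set of all seat vectors for district $d$. The argument then uses a finite set of profiles that does not depend on $R$. For Hamilton, D'Hondt, and Sainte-Laguë, these profiles can be chosen rational. The impossibility thus holds in a finite electorate. Moving votes one at a time gives a violation caused by a single ballot.

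The proof of Theorem 3 uses the following lemma.

**Lemma 1.** *Let $R$ be as in Theorem 3. Let $\rho^\circ$ be positive, with $\rho^\circ_1=\cdots=\rho^\circ_r$. Suppose $f_l$ is constant near $\rho^\circ$ for each $l>r$, and let $F$ be the number of seats left for the first $r$ parties. If $F<r$, then one of these parties receives all $F$ seats at vectors arbitrarily close to $\rho^\circ$.*

**Proof.** Assume $F\ge1$, since otherwise there is nothing to prove. Call a vector *generic* if its entries are distinct. Let $a$ be the largest value that $f_1$ takes at generic vectors arbitrarily close to $\rho^\circ$. By neutrality, $1\le a\le F$, and $f_j\le a$ for all $j\le r$ at generic vectors in a small ball around $\rho^\circ$. Shrink the ball so that $f_l$ is constant on it for $l>r$, and so that Theorem 1 applies with $p_d^\circ=\rho^\circ/N$ and $L=K+r!$.

For each party $j$, choose a generic $b^j$ in the ball with $b^j_l<\rho^\circ_l$ for all $l\ne j$. Next choose a generic $u$ in the ball with $f_1(u)=a$. Let $U$ consist of all rearrangements of its first $r$ entries. Take $u$ so close to $\rho^\circ$ that $b^j\succeq_j v$ for all $j$ and all $v\in U$. Apply Theorem 1 to $U\cup\{b^1,\dots,b^K\}$.

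For $l>r$, Corollary 1 shows that the components electing $l$ at any $v\in U$ are exactly those electing $l$ at $b^l$. Hence the set $\Omega$ of components electing one of the first $r$ parties is the same at every $v\in U$. Its weight is $F$.

For $j\le r$, let $A_j$ be the set of components electing $j$ at $b^j$. Its weight is $f_j(b^j)\le a$. Let $t$ be the number of the first $r$ parties that receive seats at $u$. Then $t-1\le F-a$.

Take any set $J$ of $t$ of the first $r$ parties. By neutrality, $J$ receives all $F$ seats at some $v\in U$. Each component in $\Omega$ elects some $j\in J$ at $v$, and so belongs to $A_j$ by monotonicity. Since $J$ was arbitrary, each component in $\Omega$ belongs to at least $r-t+1$ of the sets $A_1,\dots,A_r$. Adding weights gives $ra\ge(r-t+1)F$. Therefore

$$
r(F-a)\le(t-1)F\le(F-a)F .
$$

As $F<r$, this forces $a=F$. ∎

**Proof of Theorem 3.** If $N<K$, apply Lemma 1 with $r=K$, $F=N$, and $\rho^\circ_j=N/K$.

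Suppose $N\ge K$, and put $r=K-1$. Consider the positive vectors

$$
\rho(y)=(y,\dots,y,N-ry),\qquad \frac23<y<\frac23+\frac1{3r}.
$$

By Corollary 1 with $L=2$, the function $f_K$ respects $\succeq_K$ on a ball around any one of them. Within that ball, $f_K(\rho(y))$ is a nonincreasing integer function of $y$. It is therefore constant on some interval $[y_1,y_2]$ with $y_1<y_2$.

Fix $y\in(y_1,y_2)$. Every $\rho$ near $\rho(y)$ satisfies $\rho(y_1)\succeq_K\rho\succeq_K\rho(y_2)$. So $f_K$ is constant near $\rho(y)$, say equal to $N-F$.

If $F\ge r$, then at $\rho(y)$ party $K$ falls short of its share by

$$
F-ry\ge r(1-y)>(K-2)/3 .
$$

If $F<r$, Lemma 1 gives nearby vectors at which one small party receives $F$ seats. Its excess over its share is arbitrarily close to $F-y$. Party $K$'s excess is arbitrarily close to $ry-F$. These two numbers sum to $(r-1)y>2(K-2)/3$, so one of the two excesses is greater than $(K-2)/3$. ∎

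**Proof of Proposition 2.** Process the districts in index order, giving each a *claimant*. A party's *deficit* is its vote in the districts processed so far, minus the number of them it has claimed. The next district is claimed by the party with the largest deficit. All ties are broken by party index.

Put $\theta_i=\sum_{l=i}^{K-1}1/l$, with $\theta_K=0$. We show by induction that any $i$ parties have total deficit at most $i\theta_i$. This holds initially.

- If a set contains the next claimant, its total deficit does not increase.
- Otherwise, its average deficit before the step is at most the average with the claimant included, which is at most $\theta_{i+1}$. Its total after the step is at most $i\theta_{i+1}+1=i\theta_i$.

Thus party $j$ claims at least $\rho_j-\theta_1$ districts in all.

Award the $t$th district claimed by $j$ to $j$ if $\rho_j\ge t+\theta_1$. Otherwise award it to the *leader*, the party with the largest statewide vote. Each nonleader receives exactly $\max\{0,\lfloor\rho_j-\theta_1\rfloor\}$ seats, and the leader receives the rest. These totals depend only on $\rho$ and are neutral. Each nonleader falls short by between $0$ and $\theta_1+1$. Every deviation is therefore at most $(K-1)(\theta_1+1)\le K(2+\ln K)$.

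For monotonicity, note that a district's claimant $j$ and its number $t$ do not depend on its own votes. If $j$ wins by meeting the threshold, it still does so after gaining votes. If the leader wins and then gains votes, it remains the leader, and no other party can newly meet a threshold. ∎

**Proof of Theorem 4.** Add a row $0$ to allocations and profiles by setting $x_{0j}=-S_j$ and $p_{0j}=-\rho_j$. All columns now sum to zero, and $Q$ is half the squared Euclidean distance between the two matrices.

*Parts 1 and 2.* It suffices to move votes to $j$ in one district $d$. Write $p'_d=p_d+\delta$, where $\delta_j=\alpha\ge0$ and $-\alpha\le\delta_l\le0$ for $l\ne j$. Let $x$ and $x'$ be the allocations selected at $p$ and $p'$, and put $D=x'-x$. A violation of part 1 means $D_{dj}<0$. A violation of part 2 means $D_{0j}>0$.

The integer matrix $D$ has zero row and column sums. Draw an arc from row to column for each positive entry, and from column to row for each negative entry. With weights $|D|$, these arcs form a circulation. The violating entry therefore lies on a simple directed cycle.

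Let $C$ equal the sign of $D$ on that cycle and zero elsewhere. Each nonzero row or column of $C$ has exactly one $+1$ and one $-1$. Both $x+C$ and $x'-C$ lie entrywise between $x$ and $x'$, so both are allocations. Expanding the squares,

$$
\begin{aligned}
&\bigl[Q(x+C,p)-Q(x,p)\bigr]+\bigl[Q(x'-C,p')-Q(x',p')\bigr]\\
&\qquad=\sum_{C_{il}\ne0}\bigl(1-|D_{il}|\bigr)+\langle C,p'-p\rangle
\ \le\ \langle C_d,\delta\rangle+\langle -C_0,\delta\rangle .
\end{aligned}
$$

One of the vectors $C_d$ and $-C_0$ has $j$th entry $-1$. Its inner product with $\delta$ is at most $-\alpha$. The other cannot have $j$th entry $+1$, since column $j$ of $C$ would then contain two equal nonzero entries. Its inner product with $\delta$ is thus at most $\alpha$. The right side is nonpositive.

Both bracketed terms are nonnegative by optimality, so both are zero. The tie-breaking rule now requires $x$ to precede $x+C$, and $x'$ to precede $x'-C$. The first nonzero entry of $C$ in the district rows would have to be both positive and negative, a contradiction.

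*Part 3.* Put $z=S-\rho$ and suppose $z\ne0$. Let $z_j>0$ be its largest entry and $z_l<0$ its smallest. Some district has $x_{dj}>p_{dj}$. There $x_{dj}\ge1$ and $x_{dl}\le m-1$. Moving one seat in that district from $j$ to $l$ cannot lower $Q$, so

$$
0\le(x_{dl}-p_{dl})-(x_{dj}-p_{dj})+z_l-z_j+2<m+1+z_l-z_j .
$$

Hence $z_j-z_l<m+1$, which bounds every entry of $z$ in absolute value. ∎

**Proof of Proposition 3.** Up to a constant, the rule maximizes the sum of $p_{dj}+\phi\rho_j$ over the two winners, minus $\phi$ if they belong to the same party.

Take $p_1=(\alpha,\beta,\gamma)$ and $p_2=(\gamma,\beta,\alpha)$, with $\beta>\alpha>\gamma$ summing to one and all sufficiently close to $1/3$. The optimal pairs of winners are then exactly $(A,B)$ and $(B,C)$.

Move a small amount $\tau$, of either sign, from $A$ to $B$ in district 2. The value of $(A,B)$ minus that of $(B,C)$ becomes $(1-\phi)\tau$. If $\phi>1$, raising $\tau$ through zero moves votes to $B$ in district 2 and costs it that district. If $\phi<1$, lowering $\tau$ through zero moves votes to $A$ and costs it its only seat. ∎

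## References

- Antweiler, W. (2019). Electoral economics: Maximizing local representation under proportionality. *Economics Letters*.
- Aybas, Y. C., O. Celebi, and S. Dutt (2026). Representation in district-based elections. arXiv:2602.12910.
- Balinski, M. (2008). Fair majority voting (or how to eliminate gerrymandering). *American Mathematical Monthly* 115.
- Balinski, M., and G. Demange (1989). An axiomatic approach to proportionality between matrices. *Mathematics of Operations Research* 14.
- Balinski, M., and H. P. Young (1982). *Fair Representation*. Yale University Press.
- Berger, A., W. Kuszmaul, A. Polak, J. Tidor, and N. Wein (2020). Memoryless worker-task assignment with polylogarithmic switching cost. arXiv:2008.10709.
- Chambers, C. P. (2008). Consistent representative democracy. *Games and Economic Behavior* 62.
- Dietz, P., and D. Sleator (1987). Two algorithms for maintaining order in a list. *Proceedings of STOC*.
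- Gölz, P., D. Peters, and A. D. Procaccia (2022). In this apportionment lottery, the House always wins. arXiv:2202.11061.
- Granot, F., and A. F. Veinott (1985). Substitutes, complements and ripples in network flows. *Mathematics of Operations Research* 10.
- Holdum, S., and F. R. Klausen. Impossibility theorem for two-tier electoral systems.
- Mori, J. (2026). The impossibility of a gerrymander-proof representative democracy. arXiv:2607.05660.
- Su, H.-H., and N. Wein (2020). Lower bounds for dynamic distributed task allocation. arXiv:2006.16898.
- Varshney, L. R. (2026). Quota and population monotonicity across house sizes are incompatible for apportionment to four states. arXiv:2608.02759.
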